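\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ga}{G^{\mathrm{arith}}}
\newcommand{\gm}{G^{\mathrm{geom}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Settled Elements and Almost Affine Maps in Monodromy Groups of Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quadratic polynomial with a periodic postcritical orbit over a finitely generated field of characteristic different from $2$. Its arithmetic iterated monodromy group acts on a rooted binary tree. Ejder and Ko\c{c}ak proved that the settled elements, in the sense of Boston and Jones, are dense in this group.

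In this article, we give a short and self-contained proof of their theorem. We identify the boundary of the tree with $\ZZ_2$ and find a dense set of elements that are locally of the form $x\mapsto kx+b$, with $k\neq\pm1$, away from finitely many points. These elements are settled because almost all of their orbits have open closure. The proof needs neither Pink's determination of the group nor any estimate for the number of vertices in stable cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field whose characteristic is not $2$, with separable closure $\bar K$, and let $f\in K[X]$ have degree two. The iterated preimages under $f$ of a point $a\in K$ outside the forward orbit of the critical point form a rooted binary tree $T$. The group $\Gal(\bar K/K)$ acts on this tree, and its image in $\Omega:=\Aut(T)$ is the \emph{arboreal Galois group} of $(f,a)$.

A cycle of an element of $\Omega$ on some level of $T$ is \emph{stable} if the vertices above it form a single cycle on every higher level. The element is \emph{settled} if its stable cycles fill a proportion of level $n$ that tends to $1$, and a group is \emph{densely settled} if its settled elements are dense. Boston and Jones arrived at these notions through the factorization of iterates over finite fields. They expected Frobenius elements to be settled, and conjectured that arboreal Galois groups of quadratic polynomials over $\QQ$ are densely settled \cite{BJ07,BJ09,JB12}.

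Replacing $a$ by a transcendental $t$ gives the \emph{arithmetic iterated monodromy group} $\ga$ over $K(t)$, and the \emph{geometric} group $\gm$ over $\bar K(t)$. When the critical point is fixed, $\ga$ is densely settled by \cite{BJ09}. Cortez and Lukina \cite{CL} proved this for the Chebyshev polynomial over number fields, and asked about periodic postcritical orbits, such as that of the Basilica map $X^2-1$. The periodic case was resolved by Ejder and Ko\c{c}ak.

\begin{theorem}[{\cite[Theorem~1.1]{EK}}]\label{thm:main}
Suppose that $K$ is finitely generated over its prime field and has characteristic different from $2$. If $f\in K[X]$ is a quadratic polynomial whose postcritical orbit is periodic, then $\ga$ is densely settled.
\end{theorem}

The proof in \cite{EK} is the only earlier one that we know of. It starts from Pink's determination of $\gm$, of its normalizer and of $\ga$ \cite{Pink}. It then counts the vertices in stable cycles for elements normalizing an odometer, extends the estimates to ``stable blocks'' by a case analysis of their descendants, and ends with an induction on word length.

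In this article, we replace all of these steps by two statements. Identify the boundary of $T$ with the ring $\ZZ_2$ of $2$-adic integers. Call $\alpha\in\Omega$ \emph{almost affine of slope} $k\in\ZZ_2^\times$ if $\alpha(x)-kx$ is locally constant outside a finite subset of $\ZZ_2$. The simplest examples are $\gamma(x):=x+1$ and $z_k(x):=kx$.

\begin{theorem}\label{thm:settled}
Every almost affine element of $\Omega$ of slope $k\neq\pm1$ is settled.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $K$ be any field of characteristic different from $2$, and let $\Gamma\leq\ZZ_2^\times$ be the image of its $2$-adic cyclotomic character. Let $f\in K[X]$ be quadratic with a periodic postcritical orbit. For a suitable labeling of the tree,
\begin{enumerate}
\item $\ga=\{gz_k \mid g\in\gm,\ k\in\Gamma\}$;
\item the elements of $\gm$ that are almost affine of slope $1$ are dense in $\gm$.
\end{enumerate}
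\end{theorem}

Several ingredients have earlier sources. The plan of looking for settled elements of the form $gz_k$, with $g$ in a dense subset of $\gm$ and $k\ne\pm1$, is that of \cite{EK}. Reading settledness from orbit closures is due to Cortez and Lukina \cite[Section~6]{CL}, who showed in this way that the normalizer of an odometer is densely settled; for the orbits of affine maps see also \cite{FLYZ}. Our labeling comes from the B\"ottcher coordinate, which Ingram \cite{Ingram} applied to Galois actions on preimage trees. Part (1) of Theorem~\ref{thm:dense} and Lemmas~\ref{lem:signs} and~\ref{lem:glue} are forms of facts known from the work of Pink \cite{Pink} and of Adams and Hyde \cite{AH}, and testing generation on quadratic subfields is the usual Frattini argument, as in \cite{Pink,BGJT}. Almost affine maps are analogous to the bounded automorphisms of Sidki \cite{Sidki}. We assume no result from these papers.

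Theorem~\ref{thm:settled} is proved in Section~\ref{sec:settled}, and Theorem~\ref{thm:dense} in Sections~\ref{sec:img} and~\ref{sec:producing}. Theorem~\ref{thm:main} follows at once in Section~\ref{sec:final}, where we also note that $\gm$ is densely settled.

\section{Notation and background}

\subsection{The binary tree and the $2$-adic integers}\label{sub:tree}
Level $n$ of $T$ is $\ZZ/2^n\ZZ$, and each vertex is joined to its reduction one level below. Thus $\Omega$ is the group of isometries of $\ZZ_2$, acting on the left. It is a pro-$2$ group, and its topology is that of uniform convergence. For $m\in\ZZ_2$ we have $\gamma^m(x)=x+m$. Given $\alpha_0,\alpha_1\in\Omega$, we write $(\alpha_0,\alpha_1)$ for the element
\[
2x+j\longmapsto 2\alpha_j(x)+j \qquad (x\in\ZZ_2,\ j=0,1).
\]
For instance, $\gamma^{2m}=(\gamma^m,\gamma^m)$. Products and inverses of almost affine elements are almost affine, and the slopes multiply.

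We denote by $\mu$ the Haar probability measure on $\ZZ_2$. Since $\ZZ_2^\times\cong\{\pm1\}\times\ZZ_2$, every unit other than $\pm1$ has infinite order, and every infinite closed subgroup of $\ZZ_2^\times$ is open.

\subsection{Galois extensions}
We use two textbook facts.
\begin{enumerate}
\item[(G1)] Suppose that $M'/M$ is Galois with a pro-$2$ group. If a subset of $\Gal(M'/M)$ fixes no quadratic extension of $M$ in $M'$ pointwise, then it generates a dense subgroup. Indeed, a proper closed subgroup of a pro-$2$ group lies in an open subgroup of index $2$.
\item[(G2)] Let $M_0$ and $M_1$ be Galois extensions of $M$ inside a common field. Two elements of $\Gal(M_0/M)$ and $\Gal(M_1/M)$ that agree on $M_0\cap M_1$ have a common extension to $M_0M_1$.
\end{enumerate}

\subsection{Monodromy groups}
Let $t$ be transcendental over $K$, and let $L$ be the field generated over $\bar K$ by the roots of all the polynomials $f^n(X)-t$. By definition, $\ga$ is the image of $\Gal(L/K(t))$ in the automorphism group of the tree of these roots. This is the definition by \'etale fundamental groups used in \cite{EK}, with a generic base point. The subgroup
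\[
G:=\gm=\Gal(L/\bar K(t))
\]
acts faithfully on the tree, so it is a pro-$2$ group. Settledness does not depend on the labeling of the tree, which we are therefore free to choose.

\section{Settled elements}\label{sec:settled}

In this section, we express settledness in terms of orbit closures and prove Theorem~\ref{thm:settled}.

\begin{definition}
A cycle of $\alpha\in\Omega$ on level $n$ is \emph{stable} if, for every $n'>n$, its preimage in level $n'$ is a single cycle of $\alpha$. Let $s_n(\alpha)$ be the number of vertices of level $n$ in stable cycles. We call $\alpha$ \emph{settled} if $s_n(\alpha)/2^n\to1$.
\end{definition}

Fix $\alpha\in\Omega$. For $x\in\ZZ_2$, let $O_n(x)\subseteq\ZZ_2$ be the union of the residue classes in the cycle of $\alpha$ through $x\bmod 2^n$. These sets decrease with $n$, and their intersection $O(x)$ is the closure of the orbit of $x$. The sets $O_n(x)$ partition $\ZZ_2$ for each $n$, so the sets $O(x)$ do too. The cycle through $x\bmod 2^n$ is stable exactly when $O(x)=O_n(x)$.

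\begin{lemma}\label{lem:criterion}
If $\mu(O(x))>0$ for almost every $x\in\ZZ_2$, then $\alpha$ is settled.
\end{lemma}

\begin{proof}
The preimage of a cycle in the next level is either one cycle or two cycles of equal length. Hence $O_{n+1}(x)$ either equals $O_n(x)$ or has half its measure. If $\mu(O(x))>0$, the second case occurs only finitely often, so $O(x)=O_n(x)$ for large $n$. Thus the increasing sets $\{x\mid O(x)=O_n(x)\}$, whose measures are $s_n(\alpha)/2^n$, cover almost all of $\ZZ_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:settled}]
Let $\alpha(y)-ky$ be locally constant outside the finite set $S$. By Lemma~\ref{lem:criterion}, it suffices to show that the points $x$ with $\mu(O(x))=0$ form a null set. Only finitely many orbit closures meet $S$, so those among them that are null have a null union. It remains to consider points $x$ with $\mu(O(x))=0$ and $O(x)\cap S=\emptyset$.

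For such a point, $O_n(x)$ misses $S$ when $n$ is large. By compactness, after increasing $n$, the function $\alpha(y)-ky$ is constant on each class modulo $2^n$ in $O_n(x)$. Let $\ell$ be the length of the cycle through the class $B:=x+2^n\ZZ_2$. Then $\alpha^\ell$ maps $B$ onto itself by an affine map of slope $k^\ell\neq1$. This affine map has a unique fixed point $a_B\in\QQ_2$, which depends only on $\alpha$ and $B$, and
\[
\alpha^{\ell i}(x)=a_B+k^{\ell i}(x-a_B)\qquad\text{for all } i\in\ZZ.
\]
As $k\neq\pm1$, the powers of $k^\ell$ are dense in an open subgroup of $\ZZ_2^\times$. If $x\neq a_B$, the null set $O(x)$ would therefore contain a nonempty open set. So $x=a_B$. There are only countably many residue classes $B$, and hence only countably many such points $x$.
\end{proof}

\section{Monodromy groups in the B\"ottcher coordinate}\label{sec:img}

From now on, $f$ is as in Theorem~\ref{thm:dense}. After an affine change of variable over $K$, we have $f(X)=X^2+c$. The hypothesis says that $f$ permutes the finite set $P:=\{f^n(0)\mid n\geq1\}$. Since $0$ is the only preimage of $c\in P$, it lies in $P$. Since $f(p)=f(-p)$ and $f$ is injective on $P$, we get
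\begin{equation}\label{eq:P}
P\cap(-P)=\{0\}.
\end{equation}

\subsection{Labeling the tree}
There is a Laurent series $\psi(w)=w^{-1}(1+b_1w+b_2w^2+\cdots)$ over $K$ with
\[
\psi(w)^2+c=\psi(w^2),
\]
because comparing the coefficients of $w^{n-2}$ expresses $2b_n$ in terms of $c,b_1,\dots,b_{n-1}$. Choose primitive $2^n$th roots of unity $\zeta_n\in\bar K$ with $\zeta_{n+1}^2=\zeta_n$. In the field $\bigcup_{n\ge0}\bar K(\!(w_n)\!)$, where $w_0$ is an indeterminate and $w_{n+1}^2=w_n$, put
\[
t_{n,x}:=\psi(\zeta_n^xw_n)\quad(x\in\ZZ/2^n\ZZ),\qquad t:=t_{0,0},\qquad u:=t_{1,0}.
\]
Then $t$ is transcendental over $K$ and $f(t_{n+1,x})=t_{n,x}$. For fixed $n$, the $2^n$ series $t_{n,x}$ have distinct leading terms, so they are all the roots of $f^n(X)-t$. We give $t_{n,x}$ the label $x\bmod 2^n$. Note that $t=u^2+c$ and $t_{1,1}=-u$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}(1)]
Let $\tau\in\Gal(\bar K/K)$ have cyclotomic character $k$. Acting on the coefficients of series, $\tau$ sends $t_{n,x}$ to $t_{n,kx}$. It thus gives an element of $\Gal(L/K(t))$ that acts on the tree as $z_k$. The elements of $\Gal(L/K(t))$ that restrict to $\tau$ on $\bar K$ form the $G$-coset of this one.
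\end{proof}

The substitution $w_n\mapsto\zeta_nw_n$ sends $t_{n,x}$ to $t_{n,x+1}$. Hence $G$ contains $\gamma$ and, being closed, every $\gamma^m$ with $m\in\ZZ_2$.

For $j=0,1$, the substitution $w_n\mapsto\zeta_{n+1}^jw_{n+1}$ sends $t_{n,x}$ to $t_{n+1,2x+j}$. It restricts to a $\bar K$-isomorphism
\[
\lambda_j\colon L\longrightarrow L_j,\qquad \lambda_j(t)=(-1)^ju,
\]
onto the subfield $L_j\subseteq L$ generated by the half of the tree rooted at $t_{1,j}$. So $L_0$ and $L_1$ are Galois over $\bar K(u)$ with pro-$2$ groups, and $L=L_0L_1$. Evaluating on the $t_{n,x}$ shows that, for $h,g_0,g_1\in G$,
\begin{equation}\label{eq:sections}
h=(g_0,g_1)\quad\Longleftrightarrow\quad h\lambda_j=\lambda_jg_j\ \text{ for } j=0,1.
\end{equation}

\subsection{Quadratic subfields and signs}
Every element of $\bar K$ is a square. Each quadratic extension of $\bar K(t)$ is therefore generated by the square root of a unique monic squarefree polynomial $q\neq1$, and it ramifies at the prime factors of $q$.

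\begin{lemma}\label{lem:signs}
For each $p\in P$, the field $L$ contains a square root $\delta_p$ of $t-p$. Define characters $\eps_p\colon G\to\{\pm1\}$ by $g(\delta_p)=\eps_p(g)\delta_p$.
\begin{enumerate}
\item If $g_0$, $g_1$ and $h=(g_0,g_1)$ lie in $G$, then $\eps_{f(p)}(h)=\eps_p(g_0)\eps_p(g_1)$.
\item We have $\eps_p(\gamma)=-1$ for all $p\in P$.
\item Every quadratic extension of $\bar K(t)$ in $L$ is generated by $\prod_{p\in I}\delta_p$ for some nonempty $I\subseteq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta_c=u$. Whenever $\delta_p\in L$, we have
\[
\bigl(\lambda_0(\delta_p)\lambda_1(\delta_p)\bigr)^2=(u-p)(-u-p)=f(p)-t,
\]
so $\delta_{f(p)}=\pm\sqrt{-1}\,\lambda_0(\delta_p)\lambda_1(\delta_p)$ lies in $L$. This gives every $\delta_p$, and with \eqref{eq:sections} it gives (1).

Since $t-p\in w_0^{-1}(1+w_0K[[w_0]])$, we have $\delta_p\in w_1^{-1}K[[w_0]]$. The substitution defining $\gamma$ fixes $w_0$ and negates $w_1$, which proves (2).

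The finite critical values of every $f^n$ lie in $P$. Thus the only primes of $\bar K[t]$ that can ramify in $L$ are the $t-p$ with $p\in P$, and (3) follows.
\end{proof}

\section{Producing almost affine elements in $G$}\label{sec:producing}

We first show that any element of $G$ can be placed on one half of the tree at the cost of a translation on the other half. Repeating this step confines the non-affine behavior to smaller and smaller neighborhoods of $0$.

\begin{lemma}\label{lem:glue}
For every $g\in G$, there is $m\in\ZZ_2$ such that $(g,\gamma^m)\in G$.
\end{lemma}

\begin{proof}
Let $F:=L_0\cap L_1$, and suppose that $\sqrt q\in F$ for a monic squarefree $q\neq 1$ in $\bar K[u]$. Transporting Lemma~\ref{lem:signs}(3) by $\lambda_0$ and by $\lambda_1$, we see that the roots of $q$ lie both in $P$ and in $-P$. By \eqref{eq:P}, $q=u$. Now $\gamma^2=(\gamma,\gamma)$ negates $\sqrt u=\lambda_0(\delta_0)$, by \eqref{eq:sections} and Lemma~\ref{lem:signs}(2). Hence $\gamma^2$ topologically generates $\Gal(F/\bar K(u))$ by (G1).

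Consequently $\lambda_0g\lambda_0^{-1}\in\Gal(L_0/\bar K(u))$ agrees on $F$ with $\gamma^{2m}$ for some $m\in\ZZ_2$. By (G2), some $h\in\Gal(L/\bar K(u))\subseteq G$ equals $\lambda_0g\lambda_0^{-1}$ on $L_0$ and equals $\gamma^{2m}$, that is $\lambda_1\gamma^m\lambda_1^{-1}$, on $L_1$. By \eqref{eq:sections}, $h=(g,\gamma^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(2)]
Let $E_n$ be the set of $g\in G$ such that $g(x)-x$ is constant on $2^i\ZZ_2^\times$ for each $0\leq i<n$. The sets $E_n$ are closed and decreasing. We claim that
\[
\eps:=(\eps_p)_{p\in P}\colon G\longrightarrow\{\pm1\}^P
\]
is surjective on every $E_n$. For $E_0=G$, this holds because the $t-p$ are independent modulo squares in $\bar K(t)$. Given $g\in E_n$, take $m$ as in Lemma~\ref{lem:glue} and put $h:=\gamma^m\cdot(g,\gamma^m)\in G$. Then $h(2x)=2g(x)+m$, and $h(y)=y+3m$ for odd $y$, so $h\in E_{n+1}$. By Lemma~\ref{lem:signs},
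\[
\eps_{f(p)}(h)=(-1)^m\,\eps_p(g)\,(-1)^m=\eps_p(g)\qquad\text{for all } p\in P.
\]
Since $f$ permutes $P$, the claim passes from $E_n$ to $E_{n+1}$.

By compactness, $\eps$ is surjective on $E:=\bigcap_nE_n$. By Lemma~\ref{lem:signs}(3), $E$ then fixes no quadratic extension of $\bar K(t)$ in $L$, so it generates a dense subgroup of $G$ by (G1). For $g\in E$, the function $g(x)-x$ is locally constant outside $\{0\}$. Hence every element of this subgroup is almost affine of slope $1$.
\end{proof}

\section{$\ga$ is densely settled}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a finitely generated field, the elements algebraic over the prime field form a finite field or a number field, so there are only finitely many roots of unity. Thus no finite extension of $K$ contains every $\zeta_n$, and the closed subgroup $\Gamma\leq\ZZ_2^\times$ is infinite. It is therefore open, and $\Gamma\setminus\{\pm1\}$ is dense in it.

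By Theorem~\ref{thm:dense}, the products $gz_k$, where $g\in G$ is almost affine of slope $1$ and $k\in\Gamma\setminus\{\pm1\}$, are dense in $\ga$. Each is almost affine of slope $k$, and hence settled by Theorem~\ref{thm:settled}.
\end{proof}

We close with two by-products of the method, neither of which was used above.

\begin{remark}
The group $\gm$ is densely settled as well. Let $g\in G$ be almost affine of slope $1$. The function $g(x)-x$ takes countably many values, which span a countable $\QQ$-subspace $W$ of $\QQ_2$. For $m\in\ZZ_2\setminus W$, repeat the proof of Theorem~\ref{thm:settled} with $\alpha=\gamma^mg$. If $O(x)\cap S=\emptyset$, then $\alpha^\ell$ acts on $B$ as the translation by some $b\in\ell m+W$. Since $b\neq0$, the set $O(x)\supseteq x+b\ZZ_2$ has positive measure. So $\gamma^mg$ is settled, and $m$ can be taken arbitrarily close to $0$.
\end{remark}

\begin{remark}
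The bound of \cite[Theorem~1.3]{EK} can also be read from orbit closures. Suppose that $z\gamma z^{-1}=\gamma^k$ with $k\neq\pm1$, and let $\nu=v_2((k^2-1)/4)$, where $v_2$ is the $2$-adic valuation. Then $z(x+1)=z(x)+k$, so $z(x)=a+k(x-a)$ for some $a\in\QQ_2$. The powers of $k^2$ are dense in $1+2^{\nu+2}\ZZ_2$, so $O(x)\supseteq x+2^{\nu+2}(x-a)\ZZ_2$. Hence $O(x)=O_n(x)$ unless $v_2(x-a)\geq n-\nu-1$. For $n\geq\nu+1$, at most $2^{\nu+1}$ vertices of level $n$ therefore lie outside the stable cycles of $z$.
\end{remark}

\end{document}
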